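\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\co}{\colon}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Boundary distance differences]
{A short proof that boundary distance differences
determine a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S.~Ivanov proved that the distance difference functions on the boundary
of a complete Riemannian manifold determine the manifold, whatever the
shape of the boundary, and that the functions coming from an open subset
determine that subset. We give a short proof of both statements.
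It needs no bi-Lipschitz estimate, comparison geometry or measure theory.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth Riemannian manifold $(M,g)$ which is connected,
complete as a metric space, and has a nonempty boundary $F$.
Write $d_M$ for its length metric.
The \textit{distance difference function} of a point $x\in M$ is
$$
 D_x(y,z)=d_M(x,y)-d_M(x,z), \qquad y,z\in F,
$$
and the map $\D\co M\to\C(F\times F)$, $x\mapsto D_x$, is the
\textit{distance difference representation} of~$M$.
To know $D_x$ is to know $d_M(x,\cdot)|_F$ up to an additive constant.
This is what one records on $F$ when a wave is emitted from $x$
at an unknown moment.

Ivanov \cite{I21} proved that for every open $U\subset M$
the unlabeled set of functions $\D(U)$ determines $(U,g)$.
The purpose of this note is to give a simpler proof of his result
in its full generality.

\subsection*{Previous results}
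The reconstruction of a compact manifold from the functions
$d_M(x,\cdot)|_F$ themselves is presented in the book \cite{KKL}.
Distance differences were introduced by Lassas and Saksala \cite{LS},
who observed them on an open subset of a closed manifold and
recovered the metric through the theory of projectively equivalent metrics.
Observations on the boundary were treated by de Hoop and Saksala \cite{HS}
under a visibility condition, and by Ivanov \cite{I20} for nowhere
concave boundaries. For simple metrics on a ball, another proof was later
given by Ilmavirta, Liu and Saksala \cite{ILS}.

The only earlier proof of the general case known to us is that of \cite{I21}.
It starts from the fact that $\D$ is a locally bi-Lipschitz
embedding \cite[Proposition 7.1]{I20}. The estimates of \cite{I20}
rest on Toponogov's theorem and on a quantitative theorem about
extensions of minimizing geodesics. The map that matches
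points with equal data is then shown to preserve an open family of geodesics
through each interior point. This is used to compute its derivative
where Rademacher's theorem provides one, and the Myers--Steenrod
theorem completes the argument.

\subsection*{Statement of the results}
Let $(M,g)$ and $(M',g')$ be complete connected $C^\infty$ Riemannian
manifolds of dimension $n\ge2$. Suppose that their boundaries are nonempty
and are identified with one space $F$ by homeomorphisms.
The two smooth structures on $F$ are not assumed to agree,
and neither are the two metrics. Objects related to $M'$ carry a prime.

\begin{theorem}[Ivanov \cite{I21}]\label{t:whole}
If $\D(M)=\D'(M')$, then the identity map of $F$ extends to a Riemannian
isometry from $M$ onto $M'$.
\end{theorem}

This is the case $U=M$, $U'=M'$ of the following local statement.

\begin{theorem}[Ivanov \cite{I21}]\label{t:part}
If open sets $U\subset M$ and $U'\subset M'$ satisfy $\D(U)=\D'(U')$,
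then there is a diffeomorphism $\phi\co U\to U'$ with $\phi^*g'=g$
that fixes every point of $U\cap F$.
\end{theorem}

As in the papers above, $\phi$ is defined by $D'_{\phi(x)}=D_x$.
Two observations make the proof short.
First, for $q\in F$ the function $D_x(\cdot,q)$ can only increase when $x$
moves toward $q$ along a shortest path. This lets us pull any sequence
of points back into a compact ball, and continuity of $\phi$ follows
without estimates.
Second, the function $h(x)=d_M(x,z)-d_{M'}(\phi(x),z)$
does not depend on $z\in F$. Differentiating in $x$ shows that the
unit cosphere of $\phi^*g'$, translated by $dh$, has an open piece
in common with the unit cosphere of~$g$. Two ellipsoids with an open piece
in common are equal and so have the same center.
Thus $dh=0$ and $\phi^*g'=g$.

Section \ref{sec:prelim} lists the general facts that we quote;
none of them concerns the inverse problem.
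Section \ref{sec:nearest} contains two lemmas on nearest boundary points.
The two observations are carried out in
Sections \ref{sec:phi} and~\ref{sec:final}, respectively.

\subsection*{Remarks on the ingredients}
Several steps are known, and we prove them for completeness.
Lemma \ref{l:smooth} is essentially contained in \cite[Ch.~2]{KKL}
and \cite{I21}.
For interior points, Lemma \ref{l:segment} is an easy special case of
\cite[Lemma 4.1]{I21}, where it serves a different purpose;
our proof adapts the injectivity argument of \cite[\S2.2]{HS}.
Lemma \ref{l:boundary} is \cite[Lemma 3.2]{I21} with another proof.
The coordinates in Lemma \ref{l:diffeo} come from \cite{LS,HS}.
When $h=0$, the ellipsoid argument is the classical way to recover
a metric from boundary distance functions \cite{KKL}. In general it is
a Riemannian counterpart of the recovery of a Lorentzian conformal class
from an open piece of each light cone \cite{KLU}.
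Our contribution is the proofs of Lemmas \ref{l:limit} and \ref{l:dphi},
which replace the bi-Lipschitz estimate and the analysis of geodesic families.
We do not recover that estimate, which is of independent interest.

\section{Preliminaries and notation}
\label{sec:prelim}

The hypotheses of Theorem \ref{t:part} are symmetric, so whatever we prove
for $M$ or $\phi$ also holds for $M'$ or $\phi^{-1}$.
By completeness, closed balls in $M$ are compact and any two points are
joined by a shortest path \cite[\S2.5]{BBI}.
Away from $F$, shortest paths are Riemannian geodesics.

\begin{notation}
We write $[xy]$ for a shortest path between $x$ and $y$ in $M$, and
$S_xM$ for the unit sphere in $T_xM$. For $q\in F$, let $\ga_q$ be the
geodesic whose initial velocity is the inward unit normal to $F$ at~$q$.
Inequalities between functions on $F$ are understood pointwise.
\end{notation}

Every $x\in M$ has a nearest boundary point, and for $q\in F$,
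\begin{equation}\label{e:nearest}
 q \text{ is a nearest boundary point to } x
 \quad\Longleftrightarrow\quad D_x(\cdot,q)\ge0 .
\end{equation}
In this case $[qx]$ meets $F$ only at $q$, and the first variation
formula shows that it is the initial segment of $\ga_q$ of length $d_M(x,q)$.

For arbitrary $q\in F$ and $x\in M$ we have the monotonicity property
\begin{equation}\label{e:mono}
 y\in[qx] \quad\Longrightarrow\quad D_y(\cdot,q)\ge D_x(\cdot,q).
\end{equation}
Indeed, $d_M(y,z)\ge d_M(x,z)-d_M(x,y)$ for all $z$, with equality for $z=q$.

We also use three standard facts.

\smallskip
(A) \textit{$M$ is a closed domain, bounded by the smooth hypersurface $F$,
in a complete Riemannian $n$-manifold $\widehat M$ without boundary.}
See \cite[Corollary B]{PV}. Exponential maps and prolongations of geodesics
are taken in $\widehat M$.

\smallskip
(B) \textit{Suppose that a geodesic of $\widehat M$ from $p$ to $q\ne p$
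remains minimizing when prolonged slightly beyond $q$.
Then for all $(x,y)$ near $(p,q)$ there is a unique minimizing geodesic
$$
 \sigma_{x,y}(t)=\exp_x\bigl(t\,v(x,y)\bigr), \qquad 0\le t\le1,
$$
from $x$ to $y$ in $\widehat M$, and the vector $v=v(x,y)$ depends smoothly
on $(x,y)$. Hence $d_{\widehat M}(x,y)=|v|$ is smooth there.
Its gradient in $x$ is $-v/|v|$.}
This is the regularity of the distance away from the cut locus,
see e.g.\ \cite[Ch.~10]{Lee}.

\smallskip
(C) \textit{If a polynomial on $\R^n$, $n\ge2$, is constant on a nonempty
open subset of the unit sphere, then it is constant on the whole sphere.}
This holds because the sphere is a connected real analytic manifold.

\section{Nearest boundary points}
\label{sec:nearest}

We first check that the boundary does not spoil the distance function
near an interior point and its nearest boundary point.

\begin{lemma}\label{l:smooth}
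Let $q$ be a nearest boundary point to $p\in M\setminus F$.
Then {\rm(B)} applies to $[pq]$, and moreover:
\begin{enumerate}
\item For all $(x,y)\in M\times M$ near $(p,q)$ we have
$\sigma_{x,y}([0,1))\subset M\setminus F$. Consequently $d_M$
agrees with $d_{\widehat M}$ near $(p,q)$ and is smooth there.
\item For every sufficiently small open neighborhood $V$ of $q$ in $F$,
the vectors $\grad d_M(\cdot,z)|_p$, $z\in V$, form an open subset of $S_pM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\ep>0$, the point $\ga_q(-\ep)$ lies outside $M$,
at distance $\ep$ from~$F$. Any path from $p$ to this point has length
at least $d_M(p,q)$ before it first meets $F$, and at least $\ep$ afterwards.
So the prolongation of $[pq]$ to $\ga_q(-\ep)$ is minimizing
in $\widehat M$, and (B) applies.

(1) Near $q$, write $M=\{\rho\ge0\}$ for a smooth function $\rho$ without
critical points. Since $[pq]$ meets $F$ only at $q$, and orthogonally,
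there is $a\in(0,1)$ such that $\sigma=\sigma_{p,q}$ satisfies
$$
 \sigma([0,a])\subset M\setminus F, \qquad
 \tfrac{d}{dt}\rho(\sigma(t))<0 \quad\text{for } t\in[a,1].
$$
These conditions are open, so they hold for $\sigma=\sigma_{x,y}$ when
$(x,y)$ is near $(p,q)$. If $y\in M$, the second one gives
$\rho(\sigma(t))>\rho(y)\ge0$ for $a\le t<1$.

(2) The map $v(p,\cdot)$ is a local inverse of $\exp_p$.
As $F$ is transversal to $[pq]$, this map sends a neighborhood of $q$ in $F$
to a hypersurface of $T_pM$ transversal to the radial direction.
Therefore $z\mapsto -v(p,z)/|v(p,z)|$ is a local diffeomorphism
from $F$ to $S_pM$ at~$q$. By (1) and (B), its values are the gradients
in question.
\end{proof}

For a nearest boundary point, \eqref{e:mono} has a converse.
Here $p$ is allowed to lie on~$F$.

\begin{lemma}\label{l:segment}
Let $q$ be a nearest boundary point to $p\in M$.
If $x\in M$ satisfies $D_x(\cdot,q)\ge D_p(\cdot,q)$, then $x\in[qp]$.
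\end{lemma}

\begin{proof}
By \eqref{e:nearest}, $q$ is also a nearest boundary point to $x$.
Thus $p=\ga_q(r)$ and $x=\ga_q(s)$, where $r=d_M(p,q)$ and $s=d_M(x,q)$.
Suppose that $s>r$. For any $z\in F$, the hypothesis reads
$$
 d_M(x,z)\ge (s-r)+d_M(p,z).
$$
So the path that runs from $x$ to $p$ along $\ga_q$ and then follows $[pz]$
is a shortest one. It is a geodesic until it first meets $F$, hence
it follows $\ga_q$ all the way to~$q$. This shows that
$$
 d_M(x,z)=s+d_M(q,z) \qquad\text{for all } z\in F .
$$
Since $n\ge2$, there is a smooth unit-speed curve $z(t)$ in $F$ with $z(0)=q$.
Along it, the left-hand side is smooth at $t=0$ by Lemma \ref{l:smooth}(1),
while the right-hand side is $s+|t|+o(t)$.
This contradiction proves that $s\le r$.
\end{proof}

\section{Construction of $\phi$}
\label{sec:phi}

The next lemma gives injectivity of $\D$ and continuity of its inverse
at the same time.

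\begin{lemma}\label{l:limit}
If $x_k,p\in M$ and $D_{x_k}\to D_p$ pointwise, then $x_k\to p$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsequences, so it is enough to find
a subsequence converging to~$p$.
Let $q$ be a nearest boundary point to $p$, and let $r=d_M(p,q)$.
Take the point $y_k\in[qx_k]$ with
$$
 d_M(q,y_k)=\min\{d_M(q,x_k),\,r+1\}.
$$
After passing to a subsequence, $y_k$ converges to some $y\in M$.
By \eqref{e:mono} we have $D_{y_k}(\cdot,q)\ge D_{x_k}(\cdot,q)$,
and in the limit $D_y(\cdot,q)\ge D_p(\cdot,q)$.
Lemma \ref{l:segment} gives $y\in[qp]$.

In particular $d_M(q,y)\le r$, so $y_k=x_k$ for large $k$.
Hence $x_k\to y$ and $D_y=D_p$. By \eqref{e:nearest} we may now apply
Lemma \ref{l:segment} with $p$ and $y$ exchanged, which gives $p\in[qy]$.
Thus $y=p$.
\end{proof}

Applied to constant sequences, the lemma shows that $\D$ and $\D'$
are injective. Since $\D(U)=\D'(U')$, there is a unique bijection
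$\phi\co U\to U'$ such that
\begin{equation}\label{e:phi}
 D'_{\phi(x)}=D_x \qquad\text{for all } x\in U.
\end{equation}
If $x_k\to p$ in $U$, then $D'_{\phi(x_k)}\to D'_{\phi(p)}$, and so
$\phi(x_k)\to\phi(p)$ by the lemma.
By symmetry, $\phi$ is a homeomorphism.
By \eqref{e:nearest}, the points $x$ and $\phi(x)$ have the same nearest
boundary points.

\begin{lemma}\label{l:boundary}
The map $\phi$ fixes every point of $U\cap F$ and sends
$U\setminus F$ onto $U'\setminus F$.
\end{lemma}

\begin{proof}
Let $q\in U\cap F$ and $p'=\phi(q)$. If $x\in U$ and $\phi(x)\in[qp']$,
then $D_x(\cdot,q)\ge D_q(\cdot,q)$ by \eqref{e:mono} in $M'$
and \eqref{e:phi}. Lemma \ref{l:segment} with $p=q$ gives $x=q$.
So the path $[qp']$ meets the open set $U'$ only at $p'$,
which forces $p'=q$.
Likewise $\phi^{-1}$ fixes every point of $U'\cap F$.
\end{proof}

\section{Differential of $\phi$ and end of the proof}
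\label{sec:final}

Fix $p\in U\setminus F$. Let $p'=\phi(p)$, and let $q$ be a nearest
boundary point to both $p$ and~$p'$. Apply Lemma \ref{l:smooth} in $M$
and in $M'$. Since the two manifolds induce the same topology on $F$,
we obtain an open neighborhood $V$ of $q$ in $F$ such that,
for $z\in V$, the functions $d_M(\cdot,z)$ and $d_{M'}(\cdot,z)$
are smooth near $p$ and $p'$, respectively. Their gradients
$$
 u_z=\grad d_M(\cdot,z)|_p, \qquad u'_z=\grad d_{M'}(\cdot,z)|_{p'}
$$
are unit vectors. We take $V$ so small that
$\Sigma=\{u'_z: z\in V\}$ is open in $S_{p'}M'$.

\begin{lemma}\label{l:diffeo}
The map $\phi$ is smooth near $p$, and $d_p\phi$ is invertible.
\end{lemma}

\begin{proof}
By (C), no nonzero linear function is constant on $\Sigma$.
So the vectors $u'_z-u'_q$, $z\in V$, span $T_{p'}M'$.
Choose $z_1,\dots,z_n\in V$ for which they form a basis.
By the inverse function theorem,
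$$
 H(y)=\bigl(D'_y(z_1,q),\dots,D'_y(z_n,q)\bigr)
$$
is a smooth chart of $M'$ near $p'$. By \eqref{e:phi}, the components of
$H\circ\phi$ are the functions $x\mapsto D_x(z_i,q)$, which are smooth
near~$p$. Since $\phi$ is continuous, it is smooth near~$p$.
By symmetry $\phi^{-1}$ is smooth near $p'$, so $d_p\phi$ is invertible.
\end{proof}

\begin{lemma}\label{l:dphi}
The linear map $d_p\phi\co T_pM\to T_{p'}M'$ is an isometry.
\end{lemma}

\begin{proof}
By \eqref{e:phi}, there is a function $h$ on $U$ such that
$$
 d_M(x,z)=d_{M'}(\phi(x),z)+h(x) \qquad\text{for all } x\in U,\ z\in F.
$$
The case $z=q$ shows that $h$ is smooth near $p$.
Let $b=\grad h|_p$, and let $A\co T_{p'}M'\to T_pM$ be the adjoint
of $d_p\phi$. Taking gradients at $p$, we get
$$
 u_z=Au'_z+b \qquad\text{for all } z\in V.
$$
Thus $|Aw+b|^2=1$ for all $w\in\Sigma$, and by (C) for all $w\in S_{p'}M'$.
Subtracting the equations for $w$ and $-w$ gives $\langle Aw,b\rangle=0$.
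Since $A$ is invertible, $b=0$. Hence $|Aw|=1$ for every unit vector $w$.
So $A$ is an isometry, and so is its adjoint $d_p\phi$.
\end{proof}

\subsection*{Proof of Theorems \ref{t:whole} and \ref{t:part}}
We have shown that $\phi\co U\to U'$ is a homeomorphism that fixes $U\cap F$
pointwise and restricts to a Riemannian isometry from $U\setminus F$ onto
$U'\setminus F$. Only smoothness at the boundary remains to be checked.

Given $q\in U\cap F$, put $p=\ga_q(\ep)$, where $\ep>0$ is so small that
$q$ is a nearest boundary point to $p$ and $[pq]\subset U$.
By Lemma \ref{l:smooth}(1), for $y\in M$ near $q$ the geodesic
$\sigma_{p,y}|_{[0,1)}$ lies in $U\setminus F$.
Its image under $\phi$ is therefore the geodesic with initial velocity
$d_p\phi(v(p,y))$. Letting the parameter tend to $1$, we obtain
$$
 \phi(y)=\exp'_{\phi(p)}\bigl(d_p\phi(v(p,y))\bigr).
$$
The right-hand side is smooth in $y$. Hence $\phi$ is smooth on all of $U$,
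and by symmetry $\phi^{-1}$ is smooth on $U'$.
The equality $\phi^*g'=g$ extends from $U\setminus F$ to $U$ by continuity.
This proves Theorem \ref{t:part}, and with it Theorem \ref{t:whole}. \qed

\end{document}
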